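# Cardinally Stable Fractional Matchings under Strict Preferences: Tight Approximation Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Roy, and Sorge proved that finding a cardinally stable fractional matching with maximum social welfare, or with the maximum number of fully matched agents, is NP-hard even in marriage markets without ties. We determine exactly how well both problems can be approximated under strict preferences, for every bound on the length of the preference lists. If the positive satisfactions differ by a factor of at most $\alpha>1$, the threshold for welfare is $1+\alpha$, already for lists of length three. Without such a bound, not even an exponential ratio is achievable unless P = NP. For the number of fully matched agents, the threshold is $3/2$ for lists of length three and $2$ for longer lists. Both problems are polynomial for lists of length two. We also settle the approximability of welfare under $\varepsilon$-stability for every $\varepsilon\in(0,1)$.

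## 1 Introduction

*"Great oaks from little acorns grow."*

When agents may share partners, a very small share can change what a whole market can achieve. Suppose that each agent has a numerical *satisfaction* towards each acceptable partner, and that her *utility* is the sum of these numbers weighted by her shares. A fractional matching is *cardinally stable* if no two agents would both gain from being matched only with each other.

For an illustration, take four agents on a path $a,b,c,d$. Agents $b$ and $c$ have satisfaction $2$ towards each other and $1$ towards their other neighbor. Agents $a$ and $d$ have satisfaction $100$ towards their only neighbor. The only stable outcome pairs $b$ with $c$, and its welfare is $4$. Now suppose that a fifth agent $h$, who does not wish to leave her own partners for $c$, can spare one percent of her time, and that $c$ has satisfaction $101$ towards $h$. Then $c$ reaches utility $2$ by spending the rest of her time with $d$. This frees $b$ for $a$, and the welfare exceeds $200$.

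We show that it is NP-hard to tell whether such a share is available, and that a single share can unlock arbitrarily many such paths.

**Our contribution.** We strengthen the two NP-hardness theorems of Chen, Roy, and Sorge [5] for cardinal stability to a full classification of approximability under strict preferences. Let $\Delta$ be the maximum length of a preference list, and let the *spread* be the ratio of the largest to the smallest positive satisfaction.

| | $\Delta\le 2$ | $\Delta=3$ | $\Delta\ge4$ or unbounded |
|---|---|---|---|
| max-welfare, spread at most $\alpha>1$ | P [T 4.3] | $1+\alpha$ [P 4.1, T 5.4] | $1+\alpha$ [P 4.1, T 5.4] |
| max-welfare, any spread | P [T 4.3] | inapproximable [T 5.4] | inapproximable [T 5.4] |
| max-#-fully-matched | P [T 4.3] | $3/2$ [T 4.2, T 5.5] | $2$ [P 2.2, T 5.5] |

*Table 1: Thresholds for strict preferences. Each ratio is achieved in polynomial time in roommates markets, and every smaller constant is NP-hard to achieve in marriage markets. The upper bound $2$ is from [5], and the upper bound $1+\alpha$ for marriage markets is from [4].*

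1. It is NP-complete to decide whether a given pair receives a positive share in some cardinally stable matching, even in marriage markets with strict lists of length three. Deciding uniqueness is coNP-complete (Theorem 5.2).
2. From this we derive the lower bounds in Table 1. They hold with all satisfactions positive. The upper bounds $1+\alpha$ and $2$ allow ties, so ties do not affect these two thresholds.
3. For $\varepsilon$-stability, which tolerates a relative loss of $\varepsilon$, the welfare threshold is $1/\varepsilon$ for every $\varepsilon\in(0,1)$. If the benchmark is instead the best *exactly* stable matching, the threshold is $1/\varepsilon$ for $\varepsilon<1/2$ and drops to $1$ at $\varepsilon=1/2$ (Corollary 5.7).

**Related work.** Exact and approximate cardinal stability go back to Anshelevich, Das, and Naamad [1]. Caragiannis, Filos-Ratsikas, Kanellopoulos, and Vaish [4] introduced the welfare problem for fractional matchings in marriage markets. They gave the ratios $1+\alpha$ and $1/\varepsilon$, and a linear program for $1/2$-stability. Their inapproximability results use ties. They give factors approaching $\alpha-1/2$ for satisfactions in $\{0,1,\alpha\}$, up to linear in the number of agents, and they treat $\varepsilon$-stability for small $\varepsilon$.

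Chen, Roy, and Sorge [5] removed the ties, obtaining NP-hardness but no approximation gap for cardinal stability. They also introduced the objective of fully matched agents and gave a $2$-approximation for it. For *ordinal* stability, Csáji [6] approximates the maximum size within $3/2$ in arbitrary graphs with ties. Theorem 5.5 shows that no such improvement on $2$ is possible for the number of fully matched agents under cardinal stability, unless P = NP. Fernandez Abad, Klumper, and Schäfer [7] study welfare under approximate stability for integral matchings. Narang and Narahari [8] proposed a characterization of the instances with a unique cardinally stable matching, which we discuss in Example 3.1.

## 2 Preliminaries

**Instances and stability.** An instance consists of a graph $G=(V,E)$ of *agents* and rational numbers $\mathsf{sat}(u,v),\mathsf{sat}(v,u)\ge0$, not both zero, for each edge $\{u,v\}$. Preferences are *strict* if each agent has distinct satisfactions towards her neighbors. Marriage markets are the instances with $G$ bipartite.

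A *matching* is a function $M\colon E\to\mathbb R_{\ge0}$ whose values sum to at most one at each agent. An agent is *fully matched* if this sum is one. We write $\#\mathsf{fully}(M)$ for the number of such agents, and set
$$\mathcal U_M(u)=\sum_{v:\{u,v\}\in E}\mathsf{sat}(u,v)M(u,v),\qquad \mathsf{welfare}(M)=\sum_{u\in V}\mathcal U_M(u).$$

Agent $u$ is *content with* $v$ if $\mathcal U_M(u)\ge\mathsf{sat}(u,v)$. An edge *blocks* $M$ if neither endpoint is content with the other. A *cardinally stable matching* (CSM) is a matching without blocking edges. More generally, $M$ is an *$\varepsilon$-CSM* if each edge can be written as $\{u,v\}$ with $\mathcal U_M(u)\ge(1-\varepsilon)\mathsf{sat}(u,v)$.

We often use two simple facts. An edge with a zero satisfaction never blocks. An agent with positive satisfaction towards her unique first choice $v$ is content with $v$ only if their edge has value one.

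**Proposition 2.1** (Tan [10]). *For strict preferences, one can compute in polynomial time a* stable partition, *that is, a permutation $\pi$ of $V$ with the following properties.*

- (P1) *If $\pi(v)\ne v$, then $\{v,\pi(v)\}\in E$. If $\pi(v)\neq\pi^{-1}(v)$, then $v$ prefers $\pi(v)$ to $\pi^{-1}(v)$.*
- (P2) *Each edge can be written as $\{u,v\}$ with $\pi(u)\ne u$ and $\mathsf{sat}(u,\pi^{-1}(u))\ge\mathsf{sat}(u,v)$.*

If there are ties, we first break them arbitrarily. The fixed points of $\pi$ are called *singletons*. Let $M^\pi$ give value $1$ to the transpositions of $\pi$, value $1/2$ to the edges of its longer cycles, and value $0$ elsewhere. Every non-singleton $u$ is fully matched and has utility at least $\mathsf{sat}(u,\pi^{-1}(u))$. Hence $M^\pi$ is a CSM.

### 2.1 Computational problems

Max-Welfare CSM and Max-Full CSM ask for a CSM that maximizes $\mathsf{welfare}$ and $\#\mathsf{fully}$, respectively. A $c$-approximation returns a CSM whose value is at least $1/c$ times the optimum.

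**Proposition 2.2** ([5]). *The matching $M^\pi$ is a $2$-approximation for Max-Full CSM, even with ties.*

The reduction for approximate stability starts from the following consequence of the PCP theorem and parallel repetition.

**Proposition 2.3** ([2, 9]). *For every $\gamma>0$ there is a finite alphabet $\Sigma$ for which the following is NP-hard. Given variables over $\Sigma$ and constraints, each on two distinct variables, distinguish satisfiable systems from systems in which every assignment satisfies at most a $\gamma$-fraction of the constraints.*

## 3 Structural properties

An agent who stays content with her partner can pass on only a fixed multiple of the share that she receives from someone better. Around a cycle, these inequalities can force all shares to be exactly zero.

**Example 3.1.** Take the complete bipartite graph with sides $\{p_1,p_3,q_2,q_4\}$ and $\{p_2,p_4,q_1,q_3\}$, with indices modulo four. Agent $p_i$ has satisfactions $5,4,2,1$ towards $p_{i-1},q_i,p_{i+1},q_{i+2}$. Agent $q_i$ has any strict positive satisfactions with $p_i$ first.

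In a CSM, $p_i$ is content with $q_i$, because $q_i$ is content with $p_i$ only if $M(p_i,q_i)=1$. With $x_i=M(p_{i-1},p_i)$ and $f_i=M(p_i,q_{i+2})$, this gives
$$5x_i+2x_{i+1}+f_i\ \ge\ 4\bigl(1-M(p_i,q_i)\bigr)\ \ge\ 4(x_i+x_{i+1}+f_i).$$
Thus $x_i\ge2x_{i+1}+3f_i$ for all $i$. So all $x_i$ and $f_i$ vanish, and $M(p_i,q_i)=1$ for all $i$.

This instance has a unique CSM, although no two agents are each other's first choice. It is therefore a counterexample to the statement in the preprint [8] that strict instances without such a pair have a non-integral CSM, on which the characterization of uniqueness given there rests.

We now turn this effect into a set of gates. Fix a rational $\eta\in(0,1/4]$.

**Definition 3.2** (Gates). A *gate* is an edge $\{p,q\}$ with $\mathsf{sat}(p,q)=\mathsf{sat}(q,p)=1$. Every other edge at $p$ or $q$ is a *wire*, attached at its own *port*. Table 2 lists the five types of gates. Ports named $x$ are *inputs*, and ports named $z$ are *outputs*.

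Each port comes with a pair $(s;w)$. Here $s$ is the satisfaction of the port's agent towards the other end of the wire, and $w$ is the *weight* of the port. Given a matching, the name of a port also denotes the value of its wire. A bar denotes its *level*, which is this value divided by the weight.

| type | ports of $p$ | ports of $q$ | law |
|---|---|---|---|
| relay$(\gamma)$, $0<\gamma\le1$ | $x\,(1+\gamma\eta;\,1)$, $z\,(1-\eta;\,1)$ | none | $\bar z\le\gamma\bar x$ |
| copy | $x\,(1+\eta;\,1)$, $z_1\,(1-\eta;\,1)$ | $z_2\,(1-\eta;\,2)$ | $\bar z_1\le\bar x$, $\ \bar z_2\le\bar x$ |
| split | $x\,(1+\eta;\,1)$ | $z_1\,(1-\eta;\,1+\eta)$, $z_2\,(1-2\eta;\,1+\eta)$ | $\bar z_1+\bar z_2\le\bar x$ |
| mean | $x_1\,(1+\eta;\,\frac1{1+\eta})$, $x_2\,(1+2\eta;\,\frac1{1+2\eta})$ | $z\,(1-\eta;\,2)$ | $\bar z\le(\bar x_1+\bar x_2)/2$ |
| max | $x_1\,(1+\eta+\eta^2;\,1)$, $z\,(1-\eta;\,1+\eta)$ | $x_2\,(1+\eta;\,1)$ | $\bar z\le\max(\bar x_1,\bar x_2)$ |

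*Table 2: The gates. Each agent has at most three neighbors and distinct satisfactions in $[1-2\eta,1+2\eta]$.*

**Lemma 3.3.** *Let $\{p,q\}$ be a gate and $M$ a matching.*

1. *If $\{p,q\}$ does not block $M$, then the law of the gate holds. If moreover all its wires have value zero, then $M(p,q)=1$.*
2. *Suppose that the law holds with equality and, for a max gate, that $x_1\ge x_2$ or $x_1=0$. Let $y$ be the larger of the total wire values at $p$ and at $q$. If $M(p,q)=1-y$, then $p$ or $q$ has utility one.*

*Proof.* (1) Put $y=1-M(p,q)$. The wires at either agent have total value at most $y$. An agent is content with her gate partner exactly if her wires give her utility at least $y$. In particular, if all wires have value zero, then $y=0$.

If $q$ has no input, then she is content with $p$ only if $y=0$, and then $p$ is content too. So in the first four types $p$ is content with $q$, and we obtain the following.

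- *Relay.* From $(1+\gamma\eta)x+(1-\eta)z\ge y\ge x+z$ we get $z\le\gamma x$.
- *Copy.* In the same way $z_1\le x$. Hence $z_2\le y\le(1+\eta)x+(1-\eta)z_1\le2x$.
- *Split.* We have $z_1+z_2\le y\le(1+\eta)x$.
- *Mean.* We have $z\le y\le(1+\eta)x_1+(1+2\eta)x_2$.

In a max gate, if $p$ is content, then the computation for the relay gives $z\le(1+\eta)x_1$. If $q$ is content, then $z\le y\le(1+\eta)x_2$. Dividing by the weights gives the laws.

(2) In the first four types, $y$ equals $(1+\gamma)x$, $\ 2x$, $\ (1+\eta)x$, and $(1+\eta)x_1+(1+2\eta)x_2$, respectively. In each case the wires give $p$ utility exactly $y$.

In a max gate with $x_1\ge x_2$, we have $z=(1+\eta)x_1$ and $y=(2+\eta)x_1$. The wires give $p$ utility $(1+\eta+\eta^2)x_1+(1-\eta^2)x_1=y$. If $x_1=0$, then $y=z=(1+\eta)x_2$, which is the utility that $q$ gets from her wire. ∎

The next lemma transfers hardness to complete preference lists. Its idea of shifting all satisfactions appears in a remark in [5].

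**Lemma 3.4.** *Let $I$ be a bipartite instance with $n$ agents and strict positive satisfactions. One can construct in polynomial time an instance $I^+$ with strict positive satisfactions on $K_{n,n}$, containing two copies of the graph of $I$, with the following properties.*

1. *Each CSM of $I^+$ restricts to a CSM of $I$ on either copy. Its welfare is at most $2n$ plus the welfares of these two restrictions in $I$.*
2. *Each CSM $M$ of $I$, placed on both copies, extends to a CSM of $I^+$ with welfare $2\,\mathsf{welfare}(M)+2n$.*

*Proof.* Take two copies of $I$, exchange the sides in the second, and add $1$ to every satisfaction. Each agent and her twin get satisfaction $1$ towards each other. Complete the bipartite graph using distinct satisfactions in $(0,1)$.

An agent's utility in $I^+$ exceeds her utility in $I$ under the restriction by at most $1$. This gives (1). For (2), fill all unused capacity with the edges between twins. Every utility rises by exactly $1$, so no old edge blocks and every agent is content with all her new neighbors. ∎

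## 4 Algorithmic results

We first extend the welfare guarantee of Caragiannis et al. [4] to roommates markets by combining their approach with stable partitions.

**Proposition 4.1.** *On instances with spread at most $\alpha$, Max-Welfare CSM has a polynomial-time $(1+\alpha)$-approximation, even with ties.*

*Proof.* Let $H$ be the spanning subgraph formed by the edges with two positive satisfactions. Let $\pi$ be a stable partition of $H$, with singletons $S$ and non-singletons $A$. Compute a maximum-welfare matching $M_S$ of $G[S]$ by linear programming, and return $M=M^\pi+M_S$. Edges outside $H$ never block, so $M$ is a CSM.

We claim that each edge not contained in $S$ can be written as $\{u,v\}$ with $u\in A$ and
$$\mathsf{sat}(u,v)+\mathsf{sat}(v,u)\le(1+\alpha)\,\mathcal U_M(u).$$
Each $u\in A$ has at least the smallest positive satisfaction as her utility, so every satisfaction is at most $\alpha\,\mathcal U_M(u)$. This proves the claim for edges outside $H$. For an edge of $H$, take the endpoint $u$ given by (P2), for which $\mathsf{sat}(u,v)\le\mathcal U_M(u)$.

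Hence any matching has welfare at most $(1+\alpha)\sum_{u\in A}\mathcal U_M(u)+\mathsf{welfare}(M_S)\le(1+\alpha)\,\mathsf{welfare}(M)$. ∎

For short lists, the ratio in Proposition 2.2 improves. The reason is that an agent needs one edge to receive a better share and another agent needs one to provide it, which leaves few edges for the singletons.

**Theorem 4.2.** *For strict preferences and maximum degree three, $M^\pi$ is a $3/2$-approximation for Max-Full CSM.*

*Proof.* Let $S$ be the set of singletons, let $A=V\setminus S$, and let $M$ be any CSM. We must show that $M$ fully matches at most $|A|/2$ agents of $S$. By (P2), $S$ is independent, and each $v\in A$ prefers $\pi^{-1}(v)$ to all her neighbors in $S$.

For $v\in A$, let $o(v)$ count the edges of positive value from $v$ to $S$, where an edge of value one counts twice. Each fully matched singleton contributes at least two to $\sum_{v\in A}o(v)$. So it suffices to prove $\sum_{v\in A}o(v)\le|A|$.

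Say that $h$ *helps* $v\in A$ if $M(h,v)>0$, $h\ne\pi(v)$, and $v$ prefers $h$ to $\pi^{-1}(v)$. By (P2), in this case $h\in A$ and $h$ prefers $\pi^{-1}(h)$ to $v$. In particular, $v$ does not help $h$. Let $g(v)$ be the number of agents whom $v$ helps, let $r(v)$ be the number who help $v$, and put
$$d(v)=o(v)+g(v)-r(v).$$
Then $\sum_{v\in A}d(v)=\sum_{v\in A}o(v)$. The edges counted by $o(v)$, $g(v)$, and $r(v)$ are distinct and do not belong to the cycles of $\pi$. We show that $d$ has average at most one on each cycle of $\pi$ in $A$.

*A transposition $\{u,v\}$.* Each of the two agents has at most two other edges, so $o+g+r\le2$ and $d\le2-2r$ for both. If either is helped, then $d(u)+d(v)\le2$.

Otherwise, assume by symmetry that $u$ is content with $v$. She has no positive share with anyone better than $v$. If $\mathsf{sat}(u,v)>0$, this forces $M(u,v)=1$, and so $d(u)=d(v)=0$. If $\mathsf{sat}(u,v)=0$, then $v$ is her last choice, so $o(u)=g(u)=0$ and again $d(u)+d(v)\le2$.

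*A cycle of length at least three.* Each agent has at most one other edge. So $d(v)\le1$ unless $M(v,s)=1$ for some $s\in S$, in which case $d(v)=2$.

In that case $v$ is not content with $p=\pi^{-1}(v)$. Therefore
$$\mathcal U_M(p)\ge\mathsf{sat}(p,v)>\mathsf{sat}(p,\pi^{-1}(p))\ge0.$$
Since $M(p,v)=0$, agent $p$ must be helped by a third neighbor, and so $d(p)=-1$. Distinct agents $v$ have distinct predecessors, so the average is at most one. ∎

**Theorem 4.3.** *For strict preferences and maximum degree two, Max-Welfare CSM and Max-Full CSM are solvable in polynomial time.*

*Proof.* Call an edge *forced* if its endpoints are each other's first choice and both satisfactions are positive. Every CSM gives value one to the forced edges, and their endpoints are then content with everybody. Delete these endpoints to obtain a graph $G'$, whose components can be treated separately. Below, rankings and degrees refer to $G$. We use the following observation.

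$(*)$ *There is no path $v_1,\dots,v_k$ in $G'$, with $k\ge2$ and all agents of degree two, such that $v_1$ ranks $v_2$ first and $v_k$ ranks $v_{k-1}$ first.*

Indeed, two consecutive agents on such a path would rank each other first. Their satisfactions would be positive by strictness, so their edge would be forced.

*Welfare.* Consider an edge $\{u,v\}$ with two positive satisfactions, where $u$ ranks $v$ first. If $u$ is content with $v$, then $M(u,v)=1$ and $v$ is content with $u$. So the stability condition of this edge is the linear inequality $\mathcal U_M(v)\ge\mathsf{sat}(v,u)$.

The only other edges that can block are those ranked second by both endpoints. By $(*)$, a component of $G'$ contains at most one of them. Trying both choices of its content endpoint leaves at most two linear programs per component.

*Fully matched agents.* We show that $M^\pi$ is optimal. Forced edges are transpositions of $\pi$, so each component $K$ of $G'$ is a union of cycles of $\pi$. If $K$ has no singleton, then $M^\pi$ fully matches all of $K$.

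Otherwise, $K$ consists of singletons and transpositions. By (P2), every neighbor of a singleton ranks her partner in $\pi$ first. By $(*)$, $K$ is then neither a cycle nor a path with two singletons. So $K$ is a path with an odd number of agents, and no matching of $K$ fully matches all of them. The matching $M^\pi$ misses only one. ∎

For completeness, we recall the two algorithms of [4] for approximate stability. Both work in arbitrary graphs.

**Proposition 4.4.** *For rational $\varepsilon\in(0,1)$, one can find in polynomial time an $\varepsilon$-CSM with at least $\varepsilon$ times the welfare of any matching. One can also find a $1/2$-CSM whose welfare is at least that of every CSM.*

*Proof.* For the first claim, take $(1-\varepsilon)M^\pi+\varepsilon M^*$, where $M^*$ is a maximum-welfare matching. For the second, maximize welfare subject to
$$\mathcal U_M(u)/\mathsf{sat}(u,v)+\mathcal U_M(v)/\mathsf{sat}(v,u)\ge1$$
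for all edges with two positive satisfactions. Every CSM is feasible, and every feasible matching is a $1/2$-CSM. ∎

## 5 Hardness results

We first treat a single share, then the two objectives, and finally approximate stability.

**Hardness for a single share.** We reduce from 3-SAT. Let $\varphi$ have clauses $C_1,\dots,C_m$, each with three literals, repetitions allowed. By adding tautologies and repeating clauses, we may assume that every literal occurs and that $m\ge2$ is a power of two. We build a circuit whose output is fed back into its input. A positive share can survive a round trip only if $\varphi$ is satisfiable.

**Construction 1** (The circuit). Start with a copy gate $g_0$, and call its agent $q$ by the name $s_0$. The wire at its output $z_2$ leads to a new agent $s_1$, with $\mathsf{sat}(s_1,s_0)=1$. Add further gates, and *link* outputs to inputs as follows.

- The output $z_1$ of $g_0$ is distributed by a tree of copy gates to one split gate per variable. The two outputs of this split gate represent the two literals of the variable.
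- The output of each literal is distributed by a tree of copy gates to its occurrences.
- For each clause, two max gates combine its three occurrences.
- A complete binary tree of mean gates combines the $m$ clauses. Its output is linked to the input of $g_0$.

Place $s_1$ and the agents $p$ of these gates on the left side, and their agents $q$ on the right side.

Consider a link from an output of weight $w$ to an input of weight $w'$, and note that $w'\le1\le w$. If the two ports belong to agents on the same side, realize the link by a relay$(w'/w)$. Otherwise, use a relay$(w'/w)$ followed by a relay$(1)$. Both wires of a relay meet its agent $p$, so the link is a path of length two or three, respectively. Hence the graph is bipartite. ◇

The circuit has polynomial size, maximum degree three, and strict preferences. Its satisfactions lie in a finite subset of $[1-2\eta,1+2\eta]$ that depends only on $\eta$. We call all its agents other than $s_1$ *gate agents*.

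**Lemma 5.1.** *Consider any instance that contains the circuit and has no further edges at gate agents. The satisfactions of $s_1$ may be arbitrary.*

1. *If $\varphi$ is unsatisfiable, then every CSM gives value zero to all wires, including $\{s_0,s_1\}$, and value one to all gates.*
2. *If $\varphi$ is satisfiable and $0<\delta\le\eta/2$, then the circuit has a matching with $M(s_0,s_1)=\delta$ in which every edge has a gate agent as a content endpoint.*

*Proof.* (1) Let $M$ be a CSM. By Lemma 3.3, all laws hold. In particular, the level at the end of a link is at most the level at its start.

Let $f$ be the input level of $g_0$, and let $\lambda_\ell$ be the level of the split output that represents literal $\ell$. The laws give
$$\lambda_\ell+\lambda_{\neg\ell}\le f\quad\text{for all }\ell,\qquad f\le\frac1m\sum_{j=1}^m\max_{\ell\in C_j}\lambda_\ell .$$
Suppose that $f>0$. Then every clause contains a literal with $\lambda_\ell=f$, and no two such literals are complementary. Making them true satisfies $\varphi$, a contradiction.

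Hence $f=0$. Without the feedback link the circuit is acyclic, so all wires have value zero. By Lemma 3.3, all gates have value one.

(2) Fix a satisfying assignment, and put $t=\delta/2$. Give level $t$ to the input of $g_0$. Let each split gate send level $t$ to its true literal and level $0$ to its false literal. Propagate the levels with equality in all laws.

Every clause outputs level $t$, so the feedback link returns level $t$, as required. The inputs of the max gates have levels in $\{0,t\}$. The wire $\{s_0,s_1\}$ has value $2t=\delta$, and no wire has a larger value.

Give each gate the value $1-y$ from Lemma 3.3(2), where $y\le2\delta\le\eta$. This yields a matching in which no gate blocks. Every gate agent has utility at least $1-\eta$, so she is content with the other end of each of her output wires. Every wire starts at an output, which completes the proof. ∎

**Theorem 5.2.** *Deciding whether a given edge has positive value in some CSM is NP-complete. Deciding whether an instance has a unique CSM is coNP-complete. Both statements hold for bipartite graphs with strict positive satisfactions, even if the maximum degree is three or if the bipartite graph is complete.*

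*Proof.* For membership, guess a content endpoint for each edge. The matchings that agree with this guess form a polytope. Linear programming decides whether it contains a point that is positive on the given edge, or a point different from $M^\pi$.

For hardness, use the circuit with $\eta=1/4$ and the edge $\{s_0,s_1\}$. Giving value one to all gates always yields a CSM. By Lemma 5.1, this is the only CSM if $\varphi$ is unsatisfiable. Otherwise there is another one with $M(s_0,s_1)>0$.

For complete lists, apply Lemma 3.4. In the unsatisfiable case both restrictions are determined. Only $s_1$ and her twin then have capacity left, and stability forces value one on their edge. ∎

**Hardness for optimal cardinally stable matchings.** We attach a long path to $s_1$. Either all pairs on it are locked together, or almost all of its capacity is available to other agents.

**Construction 2** (The spine). Given $0<\delta\le\eta/2$ and an integer $N\ge1$, extend the circuit by a path $s_1,s_2,\dots,s_{2N+1}$. Call $s_1,\dots,s_{2N}$ the *inner agents*, and set
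$$\mathsf{sat}(s_j,s_{j-1})=1+\eta,\qquad\mathsf{sat}(s_j,s_{j+1})=1+\delta\eta\qquad(1\le j\le2N).$$
Also set $\mathsf{sat}(s_{2N+1},s_{2N})=1$.

We will add *outer agents*, each adjacent only to inner agents whose indices have the same parity. This keeps the graph bipartite. An inner agent has at most two outer neighbors, with satisfaction $1$ towards the first and $1+\delta\eta/2$ towards the second. ◇

**Lemma 5.3.** *The following hold for any satisfactions of the outer agents.*

1. *If $\varphi$ is unsatisfiable, then every CSM leaves $s_{2N+1}$ and all outer agents unmatched.*
2. *Let $\varphi$ be satisfiable. Let $M$ be a matching on the edges incident with inner agents that fully matches all inner agents, with $M(s_0,s_1)=\delta$ and $M(s_{j-1},s_j)\ge\delta$ for $j\le2N$. Then $M$ extends to a CSM.*

*Proof.* (1) By Lemma 5.1, $M(s_0,s_1)=0$. Suppose that $M(s_{2i-2},s_{2i-1})=0$ for some $i\le N$. Then $s_{2i}$ is the best remaining neighbor of $s_{2i-1}$, and $s_{2i-1}$ is the first choice of $s_{2i}$. Stability forces $M(s_{2i-1},s_{2i})=1$, and so $M(s_{2i},s_{2i+1})=0$. By induction, the inner agents are matched integrally among themselves.

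(2) Add the matching from Lemma 5.1(2), so that no edge of the circuit blocks. Each inner agent has utility at least $\delta(1+\eta)+(1-\delta)=1+\delta\eta$. She is therefore content with her successor on the path and with her outer neighbors. This covers all remaining edges. ∎

Below, $n_0$ denotes the number of gate agents.

**Theorem 5.4.** *The following hold for bipartite graphs with strict positive satisfactions and maximum degree three.*

1. *For all rational $\alpha>1$ and $\xi>0$, it is NP-hard to approximate Max-Welfare CSM within $1+\alpha-\xi$ on instances with spread at most $\alpha$. The satisfactions can be taken from a finite set that depends only on $\alpha$ and $\xi$.*
2. *Let $F(n)$ be a positive integer computable in time polynomial in $n$, for example $2^{n^c}$ for a fixed integer $c\ge1$. It is NP-hard to approximate Max-Welfare CSM within $F(n)$ on instances with $n$ agents.*

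*Statement (2) also holds with complete preference lists in place of the degree bound.*

*Proof.* Use Construction 2 with $\delta=\eta/2$. Give each inner agent a private outer agent, who has satisfaction $\beta$ towards her. The maximum degree is three.

If $\varphi$ is satisfiable, give value $\delta$ to every edge of the path $s_0,\dots,s_{2N+1}$ and value $1-\eta$ to every outer edge. By Lemma 5.3(2), we obtain a CSM with
$$\mathsf{welfare}\ge2N\bigl(1+(1-\eta)\beta\bigr).$$
If $\varphi$ is unsatisfiable, then by Lemma 5.3(1) every CSM has
$$\mathsf{welfare}\le2N(1+\eta)+2n_0 .$$

(1) Put $\beta=\alpha(1-2\eta)$ and $N=\lceil n_0/\eta\rceil$, with $\eta$ so small that $\beta\ge1+2\eta$. All satisfactions lie in $[1-2\eta,\beta]$, so the spread is at most $\alpha$. The ratio of the two bounds is at least
$$\frac{1+\alpha(1-\eta)(1-2\eta)}{1+2\eta},$$
which exceeds $1+\alpha-\xi$ for a sufficiently small constant $\eta$.

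(2) Put $\eta=1/4$, $N=1$, and $\beta=4n\bigl(F(n)+F(2n)\bigr)$, where $n$ is the number of agents. The optimum is at least $\beta$ if $\varphi$ is satisfiable and at most $2n$ otherwise. The ratio exceeds $F(n)$.

After applying Lemma 3.4, there are $2n$ agents with complete lists, and the two bounds become $2\beta$ and $6n$. Their ratio exceeds $F(2n)$. ∎

**Theorem 5.5.** *Let $\alpha>1$ and $\xi>0$. On bipartite graphs with strict positive satisfactions and spread at most $\alpha$, it is NP-hard to approximate Max-Full CSM within $3/2-\xi$ for maximum degree three, and within $2-\xi$ for maximum degree four.*

*Proof.* Choose $\eta$ with $(1+2\eta)/(1-2\eta)\le\alpha$. For constant integers $L\ge2$ and $K\geq 1$, use Construction 2 with $\delta=\min\{\eta/2,\,1/(2L)\}$ and $N=KLn_0$.

Partition the inner agents into blocks of $L$ agents whose indices have the same parity. For each block $b_1,\dots,b_L$, add outer agents $a_1,\dots,a_{L-1}$. Agent $a_i$ is adjacent to $b_i$ and $b_{i+1}$, with satisfactions $1$ and $1+\eta$. The maximum degree is three if $L=2$ and four otherwise.

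Suppose that $\varphi$ is satisfiable. Set
$$M(a_i,b_i)=1-\frac iL,\qquad M(a_i,b_{i+1})=\frac iL .$$
This fully matches every outer agent and uses exactly $1-1/L$ of the capacity of every inner agent. Set $M(s_{j-1},s_j)=\delta$ for odd $j$ and $M(s_{j-1},s_j)=1/L-\delta\ge\delta$ for even $j$. Now every inner agent is fully matched. By Lemma 5.3(2), some CSM has at least $2N(2-1/L)$ fully matched agents.

If $\varphi$ is unsatisfiable, then by Lemma 5.3(1) every CSM has at most $2N+n_0$ fully matched agents. The ratio tends to $2-1/L$ as $K$ grows. Taking $L=2$ gives the first claim, and taking $L$ large gives the second. ∎

**Hardness for approximate stability.** The circuit above depends on exact inequalities, so approximate stability needs a different reduction. We prove one statement with two tolerances.

**Theorem 5.6.** *Let $0\le\varepsilon'\le\varepsilon<1$ be rationals with $0<\varepsilon<(1-\varepsilon)/(1-\varepsilon')$, and let $\xi>0$. Given a bipartite instance with strict preferences and a number $B>0$, it is NP-hard to distinguish the following two cases.*

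- *Some $\varepsilon'$-CSM has welfare at least $B$.*
- *Every $\varepsilon$-CSM has welfare less than $(\varepsilon+\xi)B$.*

The reduction extracts a short list of labels for each variable of a constraint system. This is a standard way of using Proposition 2.3. The threshold at $1/2$ was suggested by the $(2+\varepsilon)$-SAT theorem of Austrin, Guruswami, and Håstad [3], which the proof does not use.

*Proof.* Put $\theta=1-\varepsilon$, $\theta'=1-\varepsilon'$, and $\rho=\theta/\theta'$. We have $\rho>\varepsilon$ and $\rho\ge\theta$, and hence $2\rho>1$. Fix an integer $k\ge2$ with $(k-1)\rho>k\varepsilon$. Then fix a large integer $m>k/\theta'$ and a small rational $\tau\in(0,1/2)$ such that
$$\rho^*:=\frac{(1-\tau)(\theta-1/m)}{(1+\tau)\theta'}$$
satisfies
$$(k-1)\rho^*>k(\varepsilon+2\tau),\qquad2\rho^*>1,\tag{1}$$
and such that $\varepsilon+3\tau<(\varepsilon+\xi)(1-\tau)$. Take a constraint system from Proposition 2.3 with $\gamma=1/k^2$.

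*Nodes and demands.* The agents on one side are called *nodes*. A node may have *demands* $(H,D)$, where $H$ is a set of other nodes and $D$ is an integer.

- For each variable $x$ there is a rooted tree of nodes, each with a *list* contained in $\Sigma$. The root $r_x$ has list $\Sigma$. If a node has a list of size at least $k$, choose $k$ elements of it and create $k$ children, each omitting one of the chosen elements. The node then has the demand $(H,k-1)$, where $H$ is its set of children. All other tree nodes are leaves.
- Consider a constraint on $x$ and $y$, and leaves $b$ and $b'$ in the trees of $x$ and $y$. If no pair of labels from their lists satisfies the constraint, add a new *conflict node* $h$, and give both $b$ and $b'$ the demand $(\{h\},1)$.
- A special node $z$ has the demand $(\{r_x\},1)$ for every variable $x$.

Each tree has constant size, and the list of each leaf has between $1$ and $k-1$ elements.

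*The other side.* For each demand $(H,D)$ of a node $b$, create $m$ *clients* of $b$, each adjacent to $b$ and to all of $H$. They are *guests* of the nodes in $H$. Each has satisfaction $1$ towards $b$, and distinct satisfactions in $[s,(1+\tau)s]$ towards the nodes in $H$, where
$$s=\frac{\theta'm}{(1-\tau)D}>1 .$$
Every node also gets a *private agent*, whose satisfaction towards it is zero. Finally, $z$ gets one guest $a$, with $\mathsf{sat}(a,z)=\Lambda$.

A node has satisfaction $1$ towards its private agent, distinct satisfactions in $[1-\tau,1)$ towards its clients, and distinct satisfactions in $(0,\tau]$ towards its guests. Let $\Lambda$ be $1/\tau$ times the sum of all other satisfactions, and put $B=(1-\tau)\Lambda$. The instance is bipartite, has strict preferences, and has polynomial size.

*A satisfiable system.* Fix a satisfying assignment. Call a node *open* if it is $z$, a conflict node, or a tree node whose list contains the value of its variable.

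Match every non-open node integrally with its private agent. Match every open node with its private agent at value $\tau$, and set $M(a,z)=1-\tau$. For each demand $(H,D)$ of an open node, the set $H$ contains at least $D$ open nodes. Choose $D$ of them, and match each with each of the $m$ clients at value $(1-\tau)/m$.

A tree node occurs in only one demand. Of the two leaves that demand a conflict node, at most one is open. So no node exceeds its capacity, and since $D<m$, no client does either.

Edges to private agents never block. Every node has utility at least $\tau$ and is therefore content with its guests. A non-open node has utility $1$ and is content with its clients. Each client of an open node has utility at least $D(1-\tau)s/m=\theta'$. Hence $M$ is an $\varepsilon'$-CSM, and its welfare is at least $B$.

*A system of value at most $1/k^2$.* Let $M$ be an $\varepsilon$-CSM. Call a node *active* if its utility is less than $\theta(1-\tau)$. We use two facts.

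(a) *A non-active node gives total value at most $\varepsilon+2\tau$ to its guests.* Its utility is at least $\theta-\tau$, and its guests contribute at most $\tau$ to it. So its other edges have total value at least $\theta-2\tau$.

(b) *For each demand $(H,D)$ of an active node $b$, the edges between $H$ and the $m$ clients have total value at least $D\rho^*$.* Since $b$ is active, $\varepsilon$-stability forces each of these clients to have utility at least $\theta$. Together they receive utility at most $1$ from $b$. So the total value in question is at least $(m\theta-1)/((1+\tau)s)=D\rho^*$.

By (1), we have $D\rho^*>|H|(\varepsilon+2\tau)$ for both types of demands, namely $(D,|H|)=(k-1,k)$ and $(D,|H|)=(1,1)$. By (a) and (b), every demand of an active node therefore contains an active node.

Suppose that $z$ is active. Then every tree contains an active leaf, and we choose one for each variable. No two chosen leaves demand the same conflict node, since by (b) this node would have total value at least $2\rho^*>1$. So each constraint is satisfied by some pair of labels from the chosen lists.

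Assign to each variable an independent, uniformly random label from its chosen list. In expectation this satisfies at least a $1/(k-1)^2$-fraction of the constraints, a contradiction.

Thus $z$ is not active, and (a) gives $M(a,z)\le\varepsilon+2\tau$. All agents other than $a$ have total utility at most $\tau\Lambda$. Hence $\mathsf{welfare}(M)\le(\varepsilon+3\tau)\Lambda<(\varepsilon+\xi)B$. ∎

**Corollary 5.7.** *Fix a rational $\varepsilon\in(0,1)$ and any $\xi>0$. The following hold even for bipartite graphs with strict preferences.*

1. *It is NP-hard to find an $\varepsilon$-CSM with at least $\varepsilon+\xi$ times the maximum welfare of an $\varepsilon$-CSM.*
2. *If $\varepsilon<1/2$, it is NP-hard even to find an $\varepsilon$-CSM with at least $\varepsilon+\xi$ times the maximum welfare of a CSM.*

*Proof.* Apply Theorem 5.6 with $\varepsilon'=\varepsilon$ and with $\varepsilon'=0$, respectively. ∎

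**Remark.** By Proposition 4.4, the fraction $\varepsilon$ is optimal in both statements. For $\varepsilon\ge1/2$, the full welfare of the best CSM can be reached in polynomial time, so the range in (2) is optimal too.

## 6 Conclusion and outlook

For strict preferences, we determined the approximation thresholds of both optimization problems for cardinal stability, for every degree bound and in both marriage and roommates markets. With ties, the same thresholds hold for welfare from degree three on, and for fully matched agents from degree four on.

Our results leave two cases with ties open. For maximum degree three, the threshold of Max-Full CSM lies between $3/2$ and $2$, and the proof of Theorem 4.2 uses strictness. For maximum degree two, we do not know whether the two problems remain polynomial. Finally, Theorem 5.6 uses long preference lists and a large spread, and the thresholds for approximate stability may be smaller when either is bounded.
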